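\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\title{Periodicity of weak tilings beyond the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Shi proved that a finite set of integers with a weak tiling of
weight $1$ at the origin has a periodic one with the same normalization.
We find the exact cardinality at which this breaks down in $\Z^d$,
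$d\ge2$. It holds for all sets of at most five points, and such sets even
tile periodically. It fails for the six-point set
$\{\pm(1,0),\pm(0,1),\pm(p,1)\}$ when $p\equiv3\pmod6$ is large.
In dimension one we extend the theorem to arbitrary bounded measurable
subsets of $\R$, for weak tilings with locally finite support.
\end{abstract}

\section{Introduction}

Newman~\cite{Newman} proved that a finite set can tile $\Z$ only
periodically, and Lagarias and Wang~\cite{LW} extended this to bounded
regions of the real line. A finite tile of $\Z^2$ may have nonperiodic
tilings, but by Bhattacharya's theorem~\cite{Bh} it always has a periodic
one. This fails in high dimensions~\cite{GT} and, by a recent
preprint~\cite{OA}, already in $\Z^3$. It does hold in every dimension
for tiles whose cardinality is a prime or twice a prime~\cite{Sz,TZ}.

Weak tilings were introduced by Lev and Matolcsi~\cite{LM} in their work
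on Fuglede's conjecture. A \emph{weak tiling} for a finite set
$A\subset\Z^d$ is a function $x:\Z^d\to[0,\infty)$ with $\1_A*x\equiv1$.
We call it \emph{normalized} if $x(0)=1$, and \emph{periodic} if it is
invariant under a subgroup of finite index. Tiles and spectral sets have
normalized weak tilings, and so do some sets of neither
kind~\cite{KLMS}. Building on an argument of Fu and Song~\cite{FS}, Li and
Shi~\cite{LS} proved that for $d=1$ the existence of a normalized weak
tiling implies the existence of a periodic one. We ask how far this
theorem extends.

\begin{theorem}\label{thm:main}
Let $d\ge2$. If $A\subset\Z^d$ has at most five points and admits a
normalized weak tiling, then it admits a periodic normalized weak tiling.
The number five cannot be replaced by six.
\end{theorem}

Thus the weak analogue of the periodic tiling conjecture is false in a
dimension, and at a cardinality, where the conjecture itself is true.

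\subsection*{Set-up and precise statements}

Following~\cite{LS}, let $X_A$ be the set of weak tilings for $A$, let
$X_A^{(1)}$ be the set of normalized ones, and put
$P_A(z)=\sum_{a\in A}z^a$. Evaluating $\1_A*x$ on $A$ shows that
\begin{equation}\label{eq:vanish}
 x=0\ \text{ on }(A-A)\setminus\{0\}\qquad(x\in X_A^{(1)}).
\end{equation}
The two halves of Theorem~\ref{thm:main} hold in the following stronger
forms.

\begin{theorem}\label{thm:five}
Let $A\subset\Z^d$, $d\ge1$, and $|A|\le5$. If $X_A^{(1)}\ne\varnothing$,
then $A$ tiles $\Z^d$ by a periodic set of translations.
\end{theorem}

\begin{theorem}\label{thm:six}
Let $A_p=\{\pm(1,0),\pm(0,1),\pm(p,1)\}\subset\Z^2$.
\begin{itemize}
\item[(1)] For every sufficiently large odd $p$ there is
$x\in X_{A_p}^{(1)}$, and it can be chosen to tend to $1/6$ at infinity.
\item[(2)] If $p\equiv3\pmod6$, then $X_{A_p}^{(1)}$ has no periodic
element.
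\end{itemize}
\end{theorem}

Kolountzakis and Matolcsi~\cite{KM} proved that \emph{spectral} subsets of
$\Z^d$ with at most five points tile. Chen, Fan, Kolountzakis and
Lai~\cite{CFKL} proved that weak tiling implies tiling for unions of three
axis-parallel unit cubes in dimensions one and two.

In dimension one there is no restriction on size, and the integers can be
replaced by the real line.

\begin{theorem}\label{thm:line}
Let $\Omega\subset\R$ be bounded and measurable. Let $x:\R\to[0,\infty)$
be nonzero at only finitely many points of each bounded interval, and
suppose that
\begin{equation}\label{eq:line}
 x(0)=1,\qquad \sum_{t\in\R}x(t)\1_\Omega(z-t)=1\quad\text{for a.e. }z.
\end{equation}
Then $x$ is supported on $\frac{|\Omega|}{N}\Z$ for some integer $N\ge1$,
and \eqref{eq:line} has a nonnegative periodic solution on the same lattice.
\end{theorem}

The main theorem of~\cite{LS}, which we use in the proof, is the case
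$\Omega=A+[0,1]$, $\supp x\subset\Z$. Periodicity and rationality were
known for proper tilings~\cite{LW} and for integer weights taking finitely
many values~\cite{KW}. Local finiteness is automatic for proper tilings
and for finite unions of intervals~\cite{KLM}. We do not know whether it
is automatic for every bounded measurable $\Omega$.

\paragraph*{Idea of proof}
For small sets we lift $x$ to the lattice generated by a simplex and
average over permutations. This idea was used for Hadamard matrices by
Matolcsi, Ruzsa and Weiner~\cite{MRW}. The average is a linear functional
on symmetric polynomials. For five points, nonnegativity bounds each of
its moments from both sides, which forces a lattice tiling.

The set $A_p$ is a projection of the vertices of the octahedron in $\Z^3$,
whose mask vanishes on a surface. We find a normalized weak tiling for the
octahedron with no zeros besides those in~\eqref{eq:vanish}. By duality it
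can be taken to come from a smooth density on the surface. Curvature then
allows us to restrict this density to the zero curve of $P_{A_p}$.
Periodic solutions are excluded because their frequencies split into a
$2$-part and a $3$-part.

On the line, a dimension count gives a finite recurrence for $x$.
Positivity then confines the spectrum of $x$ to finitely many arithmetic
progressions, and we adapt the rationality argument of~\cite{LW}.

\paragraph*{Structure of the paper}
Theorem~\ref{thm:five} is proved in Section~\ref{sec:five}. The decaying
weak tiling is constructed in Section~\ref{sec:decay}, and
Section~\ref{sec:torsion} completes the proofs of
Theorems~\ref{thm:six} and~\ref{thm:main}. Section~\ref{sec:line} treats
the real line, and Section~\ref{sec:cons} gives two consequences.

\section{Sets with at most five points}\label{sec:five}

\subsection{Reflection}

We identify finitely supported functions with Laurent polynomials, and
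write $\T$ for the unit circle. The next proof is the Beurling--Pollard
argument; see~\cite{Kahane}.

\begin{lemma}\label{lem:reflect}
If $A\subset\Z^r$ is finite and nonempty and $r\le3$, then $X_A=X_{-A}$.
\end{lemma}

\begin{proof}
Adding dummy variables, assume $r=3$. Write $P_A=GQ$ and $P_{-A}=GQ'$ with
$Q,Q'$ coprime. On $\T^3$ we have $|P_A|=|P_{-A}|$, hence $|Q|=|Q'|$. The
zero set $Z$ of $Q$ in $\T^3$ therefore lies in $\{Q=Q'=0\}$, and is a
compact real algebraic set of dimension at most one. Its
$\eps$-neighbourhood $Z_\eps$ has measure $O(\eps^2)$, and $Q'=O(\eps)$
on $Z_\eps$.

Let $x\in X_A$ and $v=G*(x-1/|A|)$. Then $v$ is bounded and $Q*v=0$, so
$\widehat v$ is supported in $Z$. Put $v_\eps(n)=v(n)\varphi(\eps n)$,
where $\varphi$ is a Schwartz function with $\varphi(0)=1$ and spectrum in
a small ball. Then $\widehat v_\eps$ is supported in $Z_\eps$, so
$$
 |(Q'*v_\eps)(n)|\le\|Q'\|_{L^2(Z_\eps)}\|v_\eps\|_2
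 =O(\eps^2\cdot\eps^{-3/2}).
$$
Letting $\eps\to0$ gives $Q'*v=0$, that is, $x\in X_{-A}$.
\end{proof}

\subsection{A functional on symmetric polynomials}

Let $A=\{a_1,\dots,a_N\}\subset\Z^r$, where $r\le3\le N$, and let
$x\in X_A^{(1)}$. For $n\in\Z^N$ with $\sum n_j=0$ put
$$
 X(n)=x\Bigl(\sum_jn_ja_j\Bigr),\qquad L(z^n)=X(n)-\frac1N,\qquad
 M_n(z)=\frac1{N!}\sum_{\pi\in S_N}z^{\pi n}.
$$
Extend $L$ linearly to the homogeneous Laurent polynomials of degree zero.
If $\overline X$ is the average of $X$ over permutations, then
\begin{equation}\label{eq:avg}
 \overline X(n)=\frac1N+L(M_n)\ge0,\qquad L(1)=1-\frac1N.
\end{equation}
By Lemma~\ref{lem:reflect}, $L$ kills the multiples of $\sum z_j$ and of
$\sum z_j^{-1}$. Let $E_j$ be the elementary symmetric polynomials. A
symmetric $M$ of degree zero is a combination of degree-zero monomials
$E_1^{i_1}\cdots E_{N-1}^{i_{N-1}}E_N^{-k}$, and $L$ kills those involving
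$E_1$ or $E_{N-1}$. Hence $L(M)$ depends only on the restriction of $M$ to
$$
 \mathcal W=\{z\in\C^N:E_1=E_{N-1}=0,\ E_N=1\}.
$$
This restriction is a polynomial in the free parameters
$E_2,\dots,E_{N-2}$.

\begin{lemma}\label{lem:four}
If $N=4$ and $k+l$ is odd, then $k(a_1-a_2)+l(a_3-a_4)\ne0$.
\end{lemma}

\begin{proof}
The points of $\mathcal W$ are the permutations of
$(t,-t,t^{-1},-t^{-1})$. Let $n=(k,-k,l,-l)$. One third of the
permutations put $\pm t$ in positions $1,2$ or in positions $3,4$, and
each contributes $-1$ to $M_n$. The others cancel on interchanging $t$ and
$-t$. So $M_n=-1/3$ on $\mathcal W$, and $\overline X(n)=0$
by~\eqref{eq:avg}. Since $X\ge0$, we get $X(n)=0\ne x(0)$.
\end{proof}

\begin{lemma}\label{lem:prime}
If $N\in\{3,5\}$, then there is a homomorphism from $\langle A-A\rangle$
to $\Z/N\Z$ that vanishes at no nonzero element of $A-A$.
\end{lemma}

\begin{proof}
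Let $z_*\in\mathcal W$ list the $N$th roots of unity. We first show that
\begin{equation}\label{eq:point}
 L(M)=(1-1/N)M(z_*)\qquad\text{for symmetric $M$ of degree zero.}
\end{equation}
For $N=3$, such an $M$ is constant on $\mathcal W$. For $N=5$, put
$\xi=-E_2$ and $\eta=-E_3$, so that the points of $\mathcal W$ list the
roots of
$$
 T^5-\xi T^3+\eta T^2-1,
$$
and $z_*$ corresponds to $\xi=\eta=0$. The monomials that occur are
$\xi^i\eta^j$ with $i\equiv j\pmod5$. We must prove that
$\ell_{ij}=L(\xi^i\eta^j)$ vanishes for $(i,j)\ne(0,0)$, and we use
induction on $i+j$.

Since $E_5=1$, we may regard exponents modulo $(1,1,1,1,1)$ and allow any
$n$ whose sum is divisible by $5$. Call such an $n$ \emph{special} if
some residue class modulo $5$ contains exactly three of its entries.
Then $n\equiv(c,-c,0,0,0)\pmod5$ with $c\not\equiv0$, up to a shift and a
permutation. Hence $M_n(z_*)=-1/4$, and \eqref{eq:avg} becomes
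\begin{equation}\label{eq:special}
 L\bigl(M_n-M_n(z_*)\bigr)\ge0\qquad(n\text{ special}).
\end{equation}

For $0\le k\le i$ and $0\le l\le j$, consider
$$
 n=(i+k,\ i-k,\ 0,\ -j+l,\ -j-l).
$$
Let $\xi,\eta\to+\infty$ with fixed ratio. The five roots are asymptotic
to $\pm\xi^{1/2}$, $\eta/\xi$ and $\pm\eta^{-1/2}$. The largest terms of
$M_n$ give the two largest exponents to the large roots and the two
smallest to the small roots. Each is asymptotic to
$(-1)^{i+j+k+l}\xi^i\eta^j$. Thus $M_n$ is a positive multiple of this
expression plus terms of lower total degree. If $n$ is special, then
\eqref{eq:special} and the induction hypothesis give
$(-1)^{i+j+k+l}\ell_{ij}\ge0$.

Interchanging $(i,k)$ with $(j,l)$ preserves specialness, so assume
$j\ge i$. The following choices of $(k,l)$ give special vectors:
$$
\begin{array}{c|ccc}
 i\bmod5&0&\pm1&\pm2\\\hline
 k+l\text{ even}&(0,2)&(1,1)&(2,2)\\
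 k+l\text{ odd}&(0,1)&(0,3)&(0,1)
\end{array}
$$
Both choices satisfy $k\le i$ and $l\le j$, and so give $\ell_{ij}=0$,
unless $i=j=1$. In that case the first choice gives $\ell_{11}\ge0$. For
the special vector $n=(3,2,0,0,0)$, Newton's identities for the power sums
$p_m$ give
$$
 20M_n=p_2p_3-p_5=(2\xi)(-3\eta)-(5-5\xi\eta)=-5-\xi\eta,
$$
so $\ell_{11}\le0$. This proves~\eqref{eq:point}.

By \eqref{eq:avg} and~\eqref{eq:point}, $\overline X-1/N$ is a positive
combination of the characters $\chi_\pi(n)=z_*^{\pi n}$. Take a mean on
the lattice $\{\sum n_j=0\}$ that is invariant under translations and
permutations. Then $X\chi_\pi^{-1}$ has nonzero mean for some $\pi$. As
$X$ is invariant under translation by every $n$ with $\sum n_ja_j=0$, the
character $\chi_\pi$ is trivial on all such $n$. It therefore descends to
$\langle A-A\rangle$, where it has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
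A periodic tiling of a subgroup extends periodically to the whole
lattice: add an independent subgroup of complementary rank, and then
finitely many coset representatives. Translating $A$ and restricting $x$,
we may thus assume that $0\in A$ and that $A$ generates $\Z^r$. Put
$N=|A|$.

If $r=N-1$, then $A\setminus\{0\}$ is a basis, so some homomorphism
$\Z^r\to\Z/N\Z$ is bijective on $A$. Its kernel is a tiling set.
Otherwise $1\le r\le N-2\le3$, and for $N=3,5$ such a homomorphism is
supplied by Lemma~\ref{lem:prime}.

Let $N=4$. We claim that some subgroup $\Lambda$ of index two contains
exactly two points of $A$. If $r=2$, then $A$ meets at least three classes
modulo $2\Z^2$. Two of these classes contain a single point each, and
their union is a coset of a suitable $\Lambda$. If $r=1$, take
$\Lambda=2\Z$. Indeed, if three points had the same parity, then
$u=a_1-a_2$ and $v=a_3-a_4$ would have odd sum, and the relation $vu-uv=0$
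would contradict Lemma~\ref{lem:four}.

Label $A$ so that $a_1,a_2\in\Lambda$, and put $u=a_1-a_2$, $v=a_3-a_4$.
By Lemma~\ref{lem:four}, there is a homomorphism
$\langle u,v\rangle\to\Z/2\Z$ sending $u$ and $v$ to $1$. Its kernel tiles
$\langle u,v\rangle$ with both $\{0,u\}$ and $\{0,v\}$. Extend it to a
common periodic tiling set $T$ of $\Lambda$. Then $\{a_1,a_2\}+T$ and
$\{a_3,a_4\}+T$ tile the two cosets of $\Lambda$.
\end{proof}

\section{A decaying weak tiling}\label{sec:decay}

\subsection{The octahedron}

Let $B=\{\pm e_1,\pm e_2,\pm e_3\}\subset\Z^3$, $K=B-B$ and
$\Delta=K\setminus\{0\}$. Up to permutations and sign changes, $\Delta$
consists of $(2,0,0)$ and $(1,1,0)$. Put
$$
 S=\{\theta\in(\R/2\pi\Z)^3:\cos\theta_1+\cos\theta_2+\cos\theta_3=0\}.
$$
This smooth surface contains the curves
$$
 \alpha(t)=\bigl(\tfrac\pi2,\ t,\ t+\pi\bigr),\qquad
 \beta(t)=\bigl(t,\ t+\tfrac{2\pi}3,\ t-\tfrac{2\pi}3\bigr).
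$$
Let $\mathcal B$ be the space of functions
$n\mapsto\int_S\cos(n\cdot\theta)\,d\sigma(\theta)$ on $\Z^3$, where
$\sigma$ is a finite real measure. Every $v\in\mathcal B$ is bounded and
satisfies $\1_B*v=0$.

\begin{lemma}\label{lem:strict}
There is $v\in\mathcal B$ with $v(0)=5/6$, $v=-1/6$ on $\Delta$, and
$v>-1/6$ elsewhere.
\end{lemma}

\begin{proof}
For $\theta\in S$, let $C_\theta(n)$ be the average of
$\cos(n\cdot\theta')$ over the $48$ images $\theta'$ of $\theta$ under
permutations and sign changes. With $\{i,j,k\}=\{1,2,3\}$,
$$
 C_{\alpha(t)}(n)=\frac16\sum_{i=1}^3\cos\frac{\pi n_i}2\,
 \bigl((-1)^{n_j}+(-1)^{n_k}\bigr)\cos n_jt\,\cos n_kt.
$$
Writing $\langle\cdot\rangle$ for the average over $t\in[0,2\pi]$, set
$$
 U=\tfrac32\langle C_{\alpha(t)}\rangle,\quad
 V=2\langle C_{\beta(t)}\rangle,\quad W=\tfrac32C_{\alpha(\pi/4)},\quad
 v_0=\tfrac16(U+V+W).
$$
Then $v_0(0)=5/6$. For $n\ne0$ with $n_1\ge n_2\ge n_3\ge0$, we have
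\begin{align*}
 U(n)&=\frac14\sum_{i=1}^3\cos\frac{\pi n_i}2\,(-1)^{n_j}
       (\1_{n_j=n_k}+\1_{n_j=-n_k}),\\
 V(n)&=\frac12(1+\1_{n_3=0})\,\1_{n_1=n_2+n_3}
       \cos\frac{2\pi(n_2-n_3)}3.
\end{align*}
All of $U,V,W$ vanish if $n_1+n_2+n_3$ is odd. If exactly two coordinates
are odd, then $W(n)=\pm1/4$. Finally,
$$
 W(2m)=\frac12\sum_{i=1}^3(-1)^{m_i}\cos\frac{\pi m_j}2\cos\frac{\pi m_k}2
 \ge-\frac12,
$$
since the sum has at most one nonzero term unless all $m_i$ are even, and
in that case its three terms are signs with product $1$. We obtain:
\begin{itemize}
\item at $(2r,0,0)$: $U=(-1)^r/2$, $V=0$, $W\ge-1/2$;
\item at $(r,r,0)$: $U=(-1)^r/4$, $V\ge-1/2$, $W\ge-1/2$, and $W\ge-1/4$
for odd $r$;
\item at $(2r,2r,2r)$: $U=3(-1)^r/4$, $V=0$, $W\ge-1/2$, and $W=0$ for odd
$r$;
\item elsewhere: $U+V\ge-1/4$ and $W\ge-1/2$. Indeed $U,V\ge-1/4$, and
both are nonzero only at $(2r,r,r)$, where $V>0$.
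\end{itemize}
Thus $v_0\ge-1/6$ everywhere, and $v_0\ge-1/8$ outside the sets $r\Delta$
with $r$ odd. By~\eqref{eq:vanish}, $v_0=-1/6$ on $\Delta$. It now
suffices to find $h\in\mathcal B$ that vanishes on $K$ and is positive on
$r\Delta$ for every odd $r\ge3$, since we can take $v=v_0+\eps h$.

For all $\theta$ and $r$,
\begin{equation}\label{eq:square}
 C_\theta(0)+C_\theta(2r,0,0)+4C_\theta(r,r,0)
 =\frac23\Bigl(\sum_j\cos r\theta_j\Bigr)^2.
\end{equation}
From now on $r$ is odd and positive. For $\theta=\alpha(t)$ the right-hand
side vanishes, and $C_{\alpha(t)}(2r,0,0)=(2\cos2rt-1)/3$.

Fix $\theta\in S$ with cosines $(c,c,-2c)$, where $c\in(0,1/2)$ is
transcendental, and put $\gamma_r=\frac16(\sum_j\cos r\theta_j)^2$. In
terms of the Chebyshev polynomial $T_r$, the sum is $2T_r(c)-T_r(2c)$.
Hence $\gamma_1=0$ and $\gamma_r>0$ for $r\ge3$. Define
$$
 h_1=C_\theta+\frac12C_{\alpha(\pi/2)}-\frac12\sum_jC_{\alpha(\theta_j)},
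 \qquad
 h_2=\Bigl\langle C_{\alpha(t)}\sum_{r}2^{-r}\gamma_r\cos2rt\Bigr\rangle.
$$
Both vanish at $0$, while $h_1(2r,0,0)=0$ and
$h_2(2r,0,0)=2^{-r}\gamma_r/3$. By~\eqref{eq:square},
$h_1(r,r,0)=\gamma_r$ and $h_2(r,r,0)=-2^{-r}\gamma_r/12$. So $h=h_1+h_2$
is as required.
\end{proof}

\subsection{Smooth densities}

On $D=\{(s,\tau)\in(-\pi,\pi)^2:0<|\cos s|<2\cos(\tau/2)\}$ define
$$
 u(s,\tau)=\frac{\pi-\tau}2+\arcsin\frac{\cos s}{2\cos(\tau/2)},\qquad
 \Theta(s,\tau)=(s,\ u,\ u+\tau).
$$
Since $\cos u+\cos(u+\tau)=2\cos(\tau/2)\cos(u+\tau/2)$, the map $\Theta$
takes values in $S$. The set $\Theta(D)\cup-\Theta(D)$ omits only points
with $\theta_1\in\{\pm\pi/2,\pi\}$ or $\theta_2+\theta_3=0$, so it is
dense in $S$. Moreover,
\begin{equation}\label{eq:curv}
 \partial_\tau^2u\ne0\quad\text{on }D,
\end{equation}
because $\sec(\tau/2)$ has positive second derivative, and $\arcsin$ is
odd, with positive first and second derivatives on $(0,1)$.

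For real $H\in C_c^\infty(D)$ and $b\in\Z$, regard $G_b=He^{ibu}$ as a
smooth function on $(\R/2\pi\Z)^2$. For odd $p>0$, set
\begin{align*}
 F_H(n)&=\frac1{4\pi^2}\iint_DH\cos(n\cdot\Theta)\,ds\,d\tau
 &&(n\in\Z^3),\\
 f_{H,p}(a,b)&=\frac1{2\pi}\operatorname{Re}
 \int_{-\pi}^{\pi}G_b(s,ps)e^{ias}\,ds&&((a,b)\in\Z^2).
\end{align*}
The map $\pi_p(n)=(n_1+pn_3,\ n_2+n_3)$ sends $B$ onto $A_p$, and it sends
the slab $\{|n_1|<p/2\}$ bijectively onto $\Z^2$. Since
$n\cdot\Theta=n_1s+n_3\tau+(n_2+n_3)u$, both $F_H$ and
$f_{H,p}\circ\pi_p$ belong to $\mathcal B$. In particular
$\1_{A_p}*f_{H,p}=0$.

\begin{lemma}\label{lem:approx}
The function $F_H$ tends to zero at infinity, and so does $f_{H,p}$ for
each large odd $p$. Moreover,
$$
 \sup_{|n_1|<p/2}\bigl|f_{H,p}(\pi_pn)-F_H(n)\bigr|\longrightarrow0
 \qquad(p\to\infty).
$$
\end{lemma}

\begin{proof}
By a partition of unity, assume that $H$ is supported in a closed
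rectangle inside $D$. We use van der Corput's
lemma~\cite[Chapter~VIII]{Stein}: if $|\phi''|\ge\lambda$ on an interval
$J$, then $|\int_Jhe^{i\phi}|\le C\lambda^{-1/2}(\sup|h|+\int_J|h'|)$.

Put $b=n_2+n_3$. Integrating first in $\tau$ and using~\eqref{eq:curv}
gives $F_H(n)=O(|b|^{-1/2})$. In $f_{H,p}(a,b)$, split the integral into
the $p$ intervals $s=(\tau+2\pi j)/p$, where $|\tau|<\pi$ and $|j|<p/2$.
On each of them the amplitude has bounded variation, and within the
rectangle the phase has second $\tau$-derivative
$b(\partial_\tau^2u+O(1/p))$. Each interval contributes
$O(|b|^{-1/2}/p)$. Hence $f_{H,p}(a,b)=O(|b|^{-1/2})$, uniformly in $a$
and in large $p$.

It remains to prove the assertions for each fixed $b$. The numbers
$F_H(n)$ with $n_2+n_3=b$ are the real parts of the Fourier coefficients
of $G_b$, so they are absolutely summable. Inserting the Fourier series of
$G_b$ gives
$$
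 f_{H,p}(a,b)=\sum_{\pi_p(n)=(a,b)}F_H(n).
$$
This tends to zero as $|a|\to\infty$. Exactly one term has $|n_1|<p/2$,
and the sum of the others tends to zero as $p\to\infty$, uniformly in $a$.
\end{proof}

Let $\mathcal V\subset c_0(\Z^3)$ be the space of all $F_H$. If a real
$\lambda\in\ell^1(\Z^3)$ annihilates $\mathcal V$, then the continuous
even function $\sum\lambda(n)\cos(n\cdot\theta)$ vanishes on $\Theta(D)$,
hence on $S$. Therefore
\begin{equation}\label{eq:ann}
 \lambda\perp\mathcal V\ \Longrightarrow\ \lambda\perp\mathcal B.
\end{equation}
Taking $\lambda$ supported in the finite set $K$, we get
$\mathcal V|_K=\mathcal B|_K$.

\begin{lemma}\label{lem:smooth}
The function in Lemma~\ref{lem:strict} can be chosen in $\mathcal V$.
\end{lemma}

\begin{proof}
Let $v$ be as in that lemma. The affine space
$\mathcal A=\{F\in\mathcal V:F|_K=v|_K\}$ is nonempty. Suppose that its
restriction to $\Z^3\setminus K$ misses the open convex set
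$O=\{w\in c_0(\Z^3\setminus K):w>-1/6\}$. By the Hahn--Banach theorem,
some nonzero $\lambda\in\ell^1(\Z^3\setminus K)$ takes a constant value
$\kappa$ on $\mathcal A$ and is at least $\kappa$ on $O$. This forces
$\lambda\ge0$ and $\kappa\le-\frac16\sum\lambda(n)$.

Since $\lambda$ kills every $F\in\mathcal V$ with $F|_K=0$, it agrees on
$\mathcal V$ with some $\lambda'$ supported in $K$. By~\eqref{eq:ann},
$\langle\lambda,v\rangle=\langle\lambda',v\rangle=\kappa$. But $v>-1/6$
outside $K$, so $\langle\lambda,v\rangle>-\frac16\sum\lambda(n)$, a
contradiction.
\end{proof}

\subsection{Projection to the plane}

\begin{proof}[Proof of Theorem~\ref{thm:six}(1)]
Take $F_H$ from Lemma~\ref{lem:smooth}. As $F_H\in c_0$, there is
$\delta>0$ with $F_H\ge-1/6+\delta$ outside $K$. Choose $H_1,\dots,H_m$
such that the $F_{H_j}|_K$ form a basis of $\mathcal B|_K$. The vectors
$(f_{H_j,p}\circ\pi_p)|_K$ lie in this same space and converge to that
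basis. So for large odd $p$ there are numbers $t_j(p)\to0$ such that
$$
 f=f_{H,p}+\sum_jt_j(p)f_{H_j,p}
$$
satisfies $f\circ\pi_p=F_H$ on $K$. By Lemma~\ref{lem:approx},
$|f\circ\pi_p-F_H|<\delta$ on the slab $\{|n_1|<p/2\}$ once $p$ is large.
The slab maps onto $\Z^2$, so $x=1/6+f$ is nonnegative. It satisfies
$x(0)=1$ and $\1_{A_p}*x=1$, and it tends to $1/6$ at infinity.
\end{proof}

\section{Torsion zeros and proof of the main theorem}\label{sec:torsion}

We use the classification of rational solutions of
$\cos\theta_1+\cos\theta_2+\cos\theta_3=0$; see~\cite{Wl,CJ}. Up to
permutations and sign changes, a point of $S$ with coordinates in $\pi\Q$
is of the form $\alpha(t)$ or $\beta(t)$, or is one of
\begin{equation}\label{eq:sporadic}
 (\pi/3,\ 2\pi/5,\ 4\pi/5),\qquad(2\pi/3,\ \pi/5,\ 3\pi/5).
\end{equation}
A zero $\zeta=(z_1,z_2)\in\T^2$ of $P_{A_p}$ determines a point
$\theta\in S$ by $z_j=e^{i\theta_j}$, where $z_3=z_1^pz_2$.

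\begin{lemma}\label{lem:torsion}
Let $p\equiv3\pmod6$, and let $\zeta$ be a zero of $P_{A_p}$ of finite
order. Then one of the following holds.
\begin{itemize}
\item[(i)] $\theta$ has type $\alpha$, the order of $\zeta$ is prime to
$3$, and the order of $z_1$ is divisible by $4$.
\item[(ii)] $\theta$ has type $\beta$, and the order of $\zeta$ is odd.
\end{itemize}
\end{lemma}

\begin{proof}
For the points~\eqref{eq:sporadic}, all $z_j^{30}=1$ and exactly one
coordinate has $z_j^{10}\ne1$. That coordinate has $z_j^6=1$, and the
other two have distinct sixth powers. Since $3\mid p$, we have
$z_3^{10}=z_2^{10}$, so the exceptional coordinate is $z_1$. Then
$z_3^6=z_2^6$, a contradiction.

Suppose that $\theta$ has type $\alpha$. If $z_1=\pm i$, then
$z_3=\pm iz_2$ and $z_3=-z_2^{\pm1}$, which forces $z_2^2=\pm i$. If
instead one of $z_2,z_3$ is $\pm i$, then the other is $-z_1^{\pm1}$, and
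so $z_1^{p\pm1}=\pm i$. In each case (i) follows.

If $\theta$ has type $\beta$, then $z_j^3=w^{\pm1}$ for a common $w$. As
$p$ is odd, $z_3=z_1^pz_2$ shows that an odd power of $w$ is $1$. This
gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:six}(2)]
Suppose that $y\in X_{A_p}^{(1)}$ is periodic. Then $y-1/6$ is a finite
combination of characters $n\mapsto\zeta^n$, with $\zeta$ as in
Lemma~\ref{lem:torsion}. Type $\alpha$ is preserved by multiplication by
odd integers, and type $\beta$ by integers prime to $3$. Hence
\begin{equation}\label{eq:dilate}
 \bigl(n\mapsto y(rn)\bigr)\in X_{A_p}^{(1)}\qquad\text{if }\gcd(r,6)=1.
\end{equation}
Taking for $r$ the part of a period that is prime to $6$, we may assume
that $y$ is $2^k3^l\Z^2$-periodic, with $k,l\ge1$. By
Lemma~\ref{lem:torsion},
$$
 y=\tfrac16+y_2+y_3,
$$
where $y_2$ has period $2^k$ and frequencies of type $\alpha$, and $y_3$
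has period $3^l$ and frequencies of type $\beta$. Both are real.

Let $w=(p,0)\in A_p-A_p$. For each frequency $\zeta$ of $y_2$, the order
of $\zeta^w=z_1^p$ is a power of $2$ that is at least $4$. So $y_2(rw)$
has average zero over the units $r$ modulo $2^k3^l$, and $y_2(rw)\ge0$ for
some such $r$. By \eqref{eq:vanish} and~\eqref{eq:dilate}, $y(rw)=0$.
Hence $y_3(rw)\le-1/6$.

Doubling preserves type $\beta$, so $\sum_{a\in A_p}y_3(2a)=0$. Choose
$a\in A_p$ with $y_3(2a)\ge0$. Since $2a\in A_p-A_p$, we have $y(2a)=0$,
and hence $y_2(2a)\le-1/6$.

Finally, choose $n\equiv2a\pmod{2^k}$ with $n\equiv rw\pmod{3^l}$. Then
$y(n)\le-1/6$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $|A|\le5$, translate the tiling set from Theorem~\ref{thm:five} so
that it contains $0$, and take its indicator. For six points take
$A_p\times\{0\}^{d-2}$ with $p\equiv3\pmod6$ large. The weak tiling of
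Theorem~\ref{thm:six} extends by being constant in the new variables,
while a periodic one would restrict to a periodic element of
$X_{A_p}^{(1)}$.
\end{proof}

\section{Weak tilings of the real line}\label{sec:line}

Let $\Omega$ and $x$ be as in Theorem~\ref{thm:line}, and put
$f=\1_\Omega$ and $e(t)=e^{2\pi it}$. Let $\mathcal M$ be the space of
functions $u:\R\to\C$ with $\sup_s\sum_{t\in[s,s+1]}|u(t)|<\infty$,
identified with the measures $\sum u(t)\delta_t$. Integrating
\eqref{eq:line} over intervals shows that $x\in\mathcal M$.

\subsection{A finite recurrence}

\begin{lemma}\label{lem:rec}
There is a finitely supported $q\ne0$ with $q*x=0$.
\end{lemma}

\begin{proof}
Put $g=f-f(\cdot-1)$, so that $g\ne0$ and $g*x=0$. Translating $\Omega$,
assume that $g$ is supported in $[0,m]$, where $m$ is an integer. Put
$J=[0,m+1]$ and $I=[0,2m+1]$. For $w\in L^2(J)$, the function $g_w=w*g$ is
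continuous and supported in $I$, and $g_w*x=0$ everywhere.

The set $T=\supp x\cap(J-I)$ is finite. Choose a finite F\o lner set
$F\subset\R/\Z$ such that $F'=\{a\in F:a+T-T\not\subset F\}$ satisfies
$(2m+2)|F'|<|F|$. Let $E$ and $E'$ be the preimages of $F$ and $F'$ in
$I$, so that $|E'|<|F|$. For the $|F|$ points $t\in E\cap[m,m+1)$, the
functions $g(t-\cdot)$ are supported in $J$ and linearly independent.
Hence the map $w\mapsto g_w|_E$ has rank greater than $|E'|$, and some
$g_w$ vanishes on $E'$ but not on all of $E$. Put $q=g_w\1_E$.

Let $s\in J$. Only the points of $I\cap(s-T)$ contribute to $(q*x)(s)$. If
all of them lie in $E$, then $(q*x)(s)=(g_w*x)(s)=0$. Otherwise those that
lie in $E$ lie in $E'$, and again $(q*x)(s)=0$.

Thus $q*x=\nu_-+\nu_+$, with $\nu_-$ to the left of $J$ and $\nu_+$ to the
right. The functions $g*\nu_\pm$ have sum zero and disjoint supports, so
both vanish. If $\nu_+\ne0$, its support has an isolated leftmost point,
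and $g*\nu_+$ is nonzero near the left end of the corresponding translate
of $g$. So $\nu_+=0$, and similarly $\nu_-=0$.
\end{proof}

The real zeros of the exponential polynomial $\widehat q$ have a bounded
number of points in each unit interval. Since $\widehat x$ is supported on
them and $x$ is translation bounded,
$\widehat x=\sum c(\lambda)\delta_\lambda$. Choose a Schwartz function
$\varphi\ge0$ with $\int\varphi=1$, $\varphi(0)>0$ and $\widehat\varphi$
compactly supported. Then
\begin{align}
 c(\xi)&=\lim_{R\to\infty}\frac1R\sum_tx(t)\varphi(t/R)e(-\xi t),
 \label{eq:c}\\
 \varphi(0)x(t)&=\lim_{R\to\infty}\frac1R\sum_\lambda
 c(\lambda)\widehat\varphi(\lambda/R)e(\lambda t).\label{eq:atom}
\end{align}
As $x\ge0$, formula~\eqref{eq:c} shows that $c$ is positive definite on
the discrete group $\R$.

\subsection{Reduction to arithmetic progressions}

\begin{proposition}\label{prop:binomial}
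The function $x$ is annihilated by a finite convolution product of
binomials $\delta_\tau-\omega\delta_0$ with $\tau>0$ and $|\omega|=1$.
\end{proposition}

\begin{proof}
Let $t_1,\dots,t_r$ be a basis of the group generated by $\supp q$, and
put $\iota(\xi)=(e(-\xi t_j))_j\in\T^r$. Then $\widehat q=P\circ\iota$ for
a Laurent polynomial $P\ne0$. Let $Z\subset(\C^\times)^r$ be its zero set,
and let $\Lambda=\{c\ne0\}$, so that $\iota(\Lambda)\subset Z$.

Call a subset of $\Lambda$ \emph{thin} if it has $o(R)$ points in
$[-R,R]$. If $Y$ is an algebraic set of dimension at most $r-2$, then
$\Lambda\cap\iota^{-1}(Y)$ is thin. Indeed,
$(Y\cap\T^r)\,\iota([0,1])$ is a compact null set, so by Weyl's theorem
its preimage under $\iota$ has density zero.

Let $V$ be an irreducible component of $Z$ whose stabilizer in
$(\C^\times)^r$ has dimension at most $r-2$. We claim that, for $\eps>0$,
the set $\Sigma=\{\lambda:\iota(\lambda)\in V,\ |c(\lambda)|\ge\eps\}$ is
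thin. The set $\{z:V\subset zZ\}$ is a finite union of cosets of the
stabilizer. After removing a thin set from $\Sigma$, we may therefore
assume that $V\cap\iota(\lambda)Z$ has dimension at most $r-2$ for every
$\lambda\in\Sigma$. Then $\{\lambda'\in\Sigma:c(\lambda'-\lambda)\ne0\}$
is thin for every $\lambda\in\Sigma$.

If $\Sigma$ were not thin, we could choose
$\lambda_1,\lambda_2,\ldots\in\Sigma$ successively with
$c(\lambda_i-\lambda_j)=0$ for $i\ne j$. Write
$c(\xi-\eta)=\langle v_\xi,v_\eta\rangle$ in a Hilbert space. The
$v_{\lambda_i}$ are orthogonal, so Bessel's inequality for $v_0$ gives
$\sum_i|c(\lambda_i)|^2\le c(0)^2$. This contradiction proves the claim.

Every other component of $Z$ is a coset of a subtorus of codimension one.
If it meets $\T^r$, its preimage under $\iota$ has the form
$\{\xi:e(-\xi\tau)=\omega\}$ with $\tau>0$ and $|\omega|=1$. Let $b$ be
the product of the corresponding binomials. By the claim,
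$\sum_{|\lambda|\le R}|\widehat b(\lambda)c(\lambda)|=o(R)$.
Formula~\eqref{eq:atom}, applied to $b*x$, gives $b*x=0$.
\end{proof}

\begin{lemma}\label{lem:decomp}
There are pairwise incommensurable $\tau_1,\dots,\tau_k>0$ and a
decomposition $x=\sum_jx_j$ with $0\le x_j\le x$, in which each $x_j$ is a
finite sum $\sum_\theta u_{j,\theta}$. Here the real numbers $\theta$ are
distinct modulo $1/\tau_j$, each $u_{j,\theta}$ is supported on finitely
many cosets of $\tau_j\Z$, and
\begin{equation}\label{eq:eigen}
 u_{j,\theta}(t+\tau_j)=e(\theta\tau_j)u_{j,\theta}(t).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $u\in\mathcal M$ is annihilated by
$(\delta_\tau-\omega\delta_0)*b'$, with $b'$ finitely supported. Let $\Pi$
be the pointwise limit, along a fixed free ultrafilter, of the Ces\`aro
averages of the operator $v\mapsto\omega^{-1}\delta_\tau*v$. It commutes
with translations and projects $\mathcal M$ onto the fixed points of this
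operator. Since $b'*u$ is fixed, $b'*(u-\Pi u)=0$. By
Proposition~\ref{prop:binomial} and induction, $x$ is a finite sum of
elements of $\mathcal M$ satisfying equations of the
form~\eqref{eq:eigen}. Passing to common multiples of commensurable
periods and collecting terms gives the $x_j$.

For $i\ne j$, the points $t+n\tau_j$ are distinct modulo $\tau_i$, so
$\sum_n|x_i(t+n\tau_j)|<\infty$. Choose $n_l\to\infty$ with
$e(\theta n_l\tau_j)\to1$ for each $\theta$ occurring in $x_j$. Then
$x_j(t)=\lim_lx(t+n_l\tau_j)\ge0$. Hence $0\le x_j\le x$ for all $j$, and
$x_j$ has locally finite support. Each $u_{j,\theta}$ is a finite
combination of translates of $x_j$, so its support is locally finite as
well as $\tau_j$-periodic.
\end{proof}

\subsection{Rationality}

We adapt the argument of Lagarias and Wang~\cite{LW}. It uses the
Skolem--Mahler--Lech theorem~\cite{Lech}: a finite sum
$\sum a_i\omega_i^n$, with $\omega_i\ne0$, not all $a_i$ zero, and no
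$\omega_i/\omega_j$ ($i\ne j$) a root of unity, vanishes for only finitely
many $n\in\Z$.

\begin{lemma}\label{lem:const}
For every $j$ and every coset $C$ of $\tau_j\Q$, the function
$f*(x_j\1_C)$ is constant almost everywhere.
\end{lemma}

\begin{proof}
Rescale so that $\tau_j=1$, and fix $\theta$. By Poisson summation,
$$
 \widehat{u_{j,\theta}\1_C}=\sum_{\lambda\in\theta+\Z}a_C(\lambda)
 \delta_\lambda,\qquad
 a_C(\lambda)=\sum_{s\in C\cap[0,1)}u_{j,\theta}(s)e(-\lambda s).
$$
It suffices to show that $a_C(\lambda)\ne0$ and $\lambda\ne0$ imply
$\widehat f(\lambda)=0$.

Let $N$ be a common denominator of the rational differences in
$\supp u_{j,\theta}$. Choose a point $s_{C'}$ of this support in each
coset $C'$ of $\Q$ that meets it. The mass of $\widehat x_j$ at
$\lambda+Nn$ is $\sum_{C'}a_{C'}(\lambda)e(-Ns_{C'})^n$, which is nonzero
for all but finitely many $n$. The spectra of the other $x_i$ meet
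$\lambda+N\Z$ in a finite set. Since $\widehat f\,\widehat x=\delta_0$, it
follows that $\widehat f$ vanishes at all but finitely many points of
$\lambda+N\Z$. Therefore
$$
 \frac1N\sum_nf(z+n/N)e(-\lambda n/N)
 =\sum_{\xi\in\lambda+N\Z}\widehat f(\xi)e(\xi z)\quad\text{for a.e. }z,
$$
with a finite sum on the right. On $[0,1]$ the left-hand side takes
finitely many values, so the right-hand side is constant. Thus
$\widehat f(\lambda)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
We use~\cite[Theorem~1.3]{LS}: if $A\subset\Z$ is finite, then every
element of $X_A^{(1)}$ is uniquely a finite sum
$1/|A|+\sum c_\omega\omega^n$ with $\omega\in\T\setminus\{1\}$, and
deleting the terms in which $\omega$ is not a root of unity leaves a
periodic element of $X_A^{(1)}$.

Suppose first that a nonnegative solution $x'$ of~\eqref{eq:line} is
supported on $\tau\Z$. For almost every $z$, the sequence $x'(n\tau)$
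belongs to $X_{A_z}^{(1)}$, where $A_z=\{n:z+n\tau\in\Omega\}$. Its
expansion does not depend on $z$. So $|A_z|$ is almost everywhere equal to
one integer $N$, and $|\Omega|=N\tau$. For the same reason, a single
periodic sequence lies in $X_{A_z}^{(1)}$ for almost every $z$, and it
gives a periodic solution of~\eqref{eq:line} on $\tau\Z$.

It remains to show that $x$ is supported on a lattice. Suppose that
$x_j\1_C\ne0$. By Lemma~\ref{lem:const}, $f*(x_j\1_C)$ is a constant
$\kappa>0$. Since $f*(x-\delta_0)=0$ almost everywhere on $\Omega$ and
$0\le x_j\1_C\le x$, we have $\kappa=(x_j\1_C)(0)$. Hence $C=\tau_j\Q$,
and $x_j\1_C/\kappa$ is a solution of~\eqref{eq:line} supported on a
lattice inside $C$. By the previous paragraph, $\tau_j\in|\Omega|\Q$. This
determines the pair $(j,C)$, so $x=x_j\1_C$.
\end{proof}

\section{Consequences}\label{sec:cons}

\begin{corollary}
For $d\ge2$, the smallest subset of $\Z^d$ that has a normalized weak
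tiling but does not tile has exactly six points.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:five} excludes smaller sets. If $A_p\times\{0\}^{d-2}$
tiled, then $A_p$ would tile $\Z^2$, and would do so periodically
by~\cite{Bh}. For large $p\equiv3\pmod6$ this contradicts
Theorem~\ref{thm:six}.
\end{proof}

Theorem~\ref{thm:line} also fails in every higher dimension. We use a
rigid fundamental domain, as in~\cite{GT}.

\begin{corollary}
For $d\ge2$ there is a finite union of boxes $\Omega\subset\R^d$ such that
the conditions $\1_\Omega*\nu=1$ a.e.\ and $\nu(\{0\})=1$ are satisfied by
a positive measure on $\Z^d$, but by no positive measure on $\R^d$ that is
invariant under a lattice of full rank.
\end{corollary}

\begin{proof}
For $v\in\{\pm e_1,\dots,\pm e_d\}$ choose disjoint closed boxes
$C_v\subset(0,1)^d$, none of which fits in a translate of another. Form
$Q$ from $[0,1]^d$ by moving each $C_v$ to $C_v-v$. Then $Q$ tiles by
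$\Z^d$.

Suppose that $\mu\ge0$, $\1_Q*\mu=1$ and $\mu(\{t\})=1$. For $\mu$-almost
every $s\ne t$, the interiors of $Q+s$ and $Q+t$ are disjoint. A component
of the interior of $Q+s$ that meets the hole $C_v+t$ must then lie inside
it, which forces $s=t+v$. So $\mu(\{t+v\})=1$ for each $v$, and
$\mu$ is the counting measure on $t+\Z^d$.

Let $\Omega=A+Q$, with $A$ the six-point set from Theorem~\ref{thm:main}.
Applying the above to $\mu=\sum_{a\in A}\delta_a*\nu$ shows that every
admissible $\nu$ is supported on $\Z^d$. The admissible measures are
therefore exactly the elements of $X_A^{(1)}$.
\end{proof}

\end{document}
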